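\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Asymptotic uniform complexity via means}
\author{Claude}
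\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider proved that the asymptotic uniform complexity $\omega$ and the mean topological matching number $\mu$ of a dynamical system satisfy $\omega \geq 2-\mu$, with equality on perfect Hausdorff spaces. We give a short proof by comparing both numbers with a third one, which measures how far the system is from having an invariant mean. The resulting cycle of three inequalities also contains the characterizations of amenability by $\omega=1$ and by $\mu=1$. The same lemmata yield Schneider's criterion for topologically free systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Although amenability is defined by the existence of an invariant mean, it can often be detected by counting. For groups acting on uniform spaces, one may count either matched points or members of coverings.

The first approach is due to Schneider and Thom \cite{ST17}. Their \emph{mean topological matching number} $\mu$ records how well finite sets can be matched with their translates. They proved that $\mu=1$ implies amenability, and that the converse holds on perfect Hausdorff spaces. The second approach is due to Schneider \cite{Sch15}, whose \emph{asymptotic uniform complexity} $\omega$ records how much a covering grows when it is joined with a translate. His main result \cite[Theorems~6.3 and~6.7]{Sch15} says that $\omega\geq 2-\mu$ for every system, and that $\omega=2-\mu$ on perfect Hausdorff spaces. Combined with \cite{ST17}, it characterizes amenability in terms of $\omega$ \cite[Corollary~6.8]{Sch15}.

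The harder half is $\omega\leq 2-\mu$. The obstacle is that a finite set $F$ may overlap its translate $gF$, while only matchings between $F\setminus gF$ and $gF\setminus F$ help to build small coverings. The original proof, which is the only earlier one known to us, starts from given matchings and repairs them. It replicates them, moves their vertices into general position, follows them along paths through the overlap, discards the long paths, and controls the short ones by iterated star-refinements. This takes six lemmata \cite[Lemmata~4.4, 4.6, 4.7 and~6.4--6.6]{Sch15}.

Here we avoid these repairs by passing through means. The point is that the overlap cancels by itself in an expression $\sum_{F}f-\sum_{gF}f$. Hall's theorem, applied directly to $F\setminus gF$ and $gF\setminus F$, therefore produces a matching of the required kind (Lemma~\ref{lem:cancel}). To exploit this, we introduce the \emph{invariance defect} $\Delta$ (Definition~\ref{def:defect}) and prove
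\[
\Delta \;\leq\; 1-\mu \;\leq\; \omega-1 \;\leq\; \Delta .
\]
The first two inequalities hold for all systems (Proposition~\ref{prop:easy} and Theorem~\ref{thm:first}), and the last one on perfect Hausdorff spaces (Theorem~\ref{thm:second}). Since $\Delta=0$ just means amenability, both amenability criteria follow at once (Corollary~\ref{cor:amenable}). In particular, the theorem of Schneider and Thom is no longer needed as a separate input.

Several ingredients come from earlier work. The excision of a finite set from a covering (Lemma~\ref{lem:excision}) and the exchange argument for minimal coverings (in Lemma~\ref{lem:exchange}) are adapted from \cite{Sch15}, as is the grouping of matched points in Section~\ref{sec:free}. Lemma~\ref{lem:density}, the estimate in Proposition~\ref{prop:easy}, and the idea of checking Hall's condition with a partition of unity are from \cite[Sections~3 and~5]{ST17}. The principle that common mass cancels on the dual side of a transport problem is familiar from Kantorovich--Rubinstein duality. Our contribution is to use this cancellation, through $\Delta$, to close the cycle above. All these steps are proved below. We quote only three textbook results, namely Lemma~\ref{lem:isbell}, Lemma~\ref{lem:means} and Theorem~\ref{thm:hall}.

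Sections~\ref{sec:uniform}, \ref{sec:amenability} and~\ref{sec:matchings} treat coverings, means and matchings, respectively. The first inequality is proved in Section~\ref{sec:mu}, and the other two in Section~\ref{sec:omega}. Section~\ref{sec:free}, which is not needed for the main result, recovers the criterion for topologically free systems \cite[Theorem~7.3]{Sch15}.

\section{Uniform spaces}\label{sec:uniform}

This section fixes our notation for coverings and describes the one construction of coverings that we need.

Let $\cU$ and $\cV$ be families of subsets of a set $X$. A set is \emph{$\cU$-small} if it lies in a member of $\cU$. We write $\cU\preceq\cV$, and say that $\cV$ \emph{refines} $\cU$, if all members of $\cV$ are $\cU$-small. The \emph{join} $\cU\vee\cV$ consists of the sets $U\cap V$ with $U\in\cU$ and $V\in\cV$. Thus a set is small for a join exactly when it is small for each factor. The \emph{star} $\St(S,\cU)$ of a set or point $S$ is the union of the members of $\cU$ that meet $S$. If $\St(V,\cV)$ is $\cU$-small for all $V\in\cV$, then $\cV$ is a \emph{star-refinement} of $\cU$.

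Uniform spaces are non-empty and are described by their uniform coverings, as in \cite{Isb64}. Any two uniform coverings have a common uniform star-refinement, and a covering with a uniform refinement is itself uniform. The stars of a point with respect to the uniform coverings form a neighbourhood base. For a uniform space $X$, we write $\cN(X)$ for the set of finite uniform coverings, $\cF_{+}(X)$ for the set of finite non-empty subsets, and $\Aut(X)$ for the group of uniform automorphisms. The set $\cN(X)$ is stable under finite joins and under $\Aut(X)$. We call $X$ \emph{perfect} if it has no isolated points.

\begin{lem}[\cite{Isb64}]\label{lem:isbell}
Every $\cU\in\cN(X)$ has a star-refinement in $\cN(X)$ consisting of open sets. Moreover, there are uniformly continuous functions $f_{U}\colon X\to[0,1]$, $U\in\cU$, such that $f_{U}$ vanishes outside $U$ and $\sum_{U\in\cU}f_{U}=1$.
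\end{lem}

\begin{definition}[\cite{Sch15}]
The \emph{uniform complexity} $N(\cU)$ of $\cU\in\cN(X)$ is the least cardinality of a uniform covering that refines $\cU$.
\end{definition}

For $\cU\in\cN(X)$ and $F\in\cF_{+}(X)$, put
\[
\cU_{F}\defeq\{\,U\setminus(F\setminus\{x\})\mid U\in\cU,\ x\in F\,\}.
\]
A set is $\cU_{F}$-small if and only if it is $\cU$-small and has at most one point in $F$.

\begin{lem}\label{lem:excision}
Let $X$ be a Hausdorff uniform space, let $\cU\in\cN(X)$ consist of open sets, and let $F\in\cF_{+}(X)$.
\begin{enumerate}
\item The family $\cU_{F}$ belongs to $\cN(X)$, refines $\cU$, and satisfies $N(\cU_{F})\geq|F|$.
\item Let $D\subseteq\Aut(X)$ be finite and non-empty. Suppose that $DF=\bigcup_{g\in D}gF$ is a union of $r$ pieces such that, for all $g\in D$, each piece is $g\cU$-small and has at most one point in $gF$. Then
\[
N\Bigl(\bigvee\nolimits_{g\in D}g(\cU_{F})\Bigr)\leq r+|\cU|^{|D|}.
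\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\cY$ is a uniform covering and $\cO$ is a family of open sets covering a finite set $K$, then
\begin{equation}\tag{$*$}
\cO\cup\{\,Y\setminus K\mid Y\in\cY\,\}
\end{equation}
is a uniform covering. Indeed, take a uniform refinement $\cZ$ of $\cY$ such that $\St(x,\cZ)$ is $\cO$-small for each $x\in K$. A member of $\cZ$ either meets $K$ and is $\cO$-small, or lies in some $Y\setminus K$.

(1) Finite sets are closed, so the members of $\cU_{F}$ are open. For $(\cY,\cO,K)=(\cU,\cU_{F},F)$, the covering $(*)$ refines $\cU_{F}$, which is therefore uniform. The other two assertions follow from the description of the $\cU_{F}$-small sets.

(2) Each piece lies in a member of $\bigvee_{g\in D}g(\cU_{F})$. Let $\cO$ consist of one such member for each piece, and take $\cY=\bigvee_{g\in D}g\cU$ and $K=DF$. Then $(*)$ refines $\bigvee_{g\in D}g(\cU_{F})$ and has at most $r+|\cU|^{|D|}$ members.
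\end{proof}

\section{Amenability}\label{sec:amenability}

We now turn to means and define the invariance defect.

Let $UC_{b}(X)$ be the space of bounded uniformly continuous real functions on a uniform space $X$. A \emph{mean} is a linear functional $m$ on $UC_{b}(X)$ with $\inf f\leq m(f)\leq\sup f$ for all $f$. The set $M(X)$ of means carries the weak-$*$ topology. It contains the point evaluations $\delta_{x}$ and the averages $m_{F}\defeq\frac{1}{|F|}\sum_{x\in F}\delta_{x}$ for $F\in\cF_{+}(X)$. The Banach--Alaoglu and Hahn--Banach theorems give the following.

\begin{lem}[\cite{BJM89}]\label{lem:means}
The space $M(X)$ is compact, and the convex combinations of point evaluations are dense in it.
\end{lem}

\begin{lem}\label{lem:density}
If $X$ is a perfect Hausdorff uniform space, then every non-empty open set $O\subseteq M(X)$ contains averages $m_{F}$ with $|F|$ arbitrarily large.
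\end{lem}

\begin{proof}
By Lemma~\ref{lem:means}, $O$ contains a convex combination of point evaluations with rational coefficients. Allowing repetitions, we can write it as $\frac1n\sum_{i=1}^{n}\delta_{y_{i}}$ with $n$ as large as we wish. By continuity, there are open sets $O_{i}\ni y_{i}$ such that $\frac1n\sum_{i=1}^{n}\delta_{x_{i}}\in O$ for every choice of $x_{i}\in O_{i}$. Each $O_{i}$ is infinite because $X$ is perfect and Hausdorff, so the $x_{i}$ can be chosen distinct.
\end{proof}

A \emph{dynamical system} $(X,G)$ consists of a uniform space $X$ and a subgroup $G\leq\Aut(X)$. It is \emph{amenable} if some mean $m$ satisfies $m(f\circ g)=m(f)$ for all $f\in UC_{b}(X)$ and $g\in G$. Let $\cE(G)$ be the set of finite subsets of $G$ that contain $\id$. Every extremum over $\cE(G)$ below involves an expression monotone in $E$, so requiring $\id\in E$ does not affect its value. Let $\cH(X)$ be the set of finite non-empty sets of uniformly continuous functions $X\to[0,1]$.

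\begin{definition}\label{def:defect}
The \emph{invariance defect} of a dynamical system $(X,G)$ is
\[
\Delta(X,G)\defeq\sup_{E\in\cE(G)}\,\sup_{H\in\cH(X)}\,\inf_{m\in M(X)}d_{E,H}(m),
\qquad
d_{E,H}(m)\defeq\max_{g\in E,\,f\in H}|m(f-f\circ g)|.
\]
\end{definition}

Note that each $d_{E,H}$ is a continuous function on $M(X)$.

\begin{lem}\label{lem:zero}
A dynamical system $(X,G)$ is amenable if and only if $\Delta(X,G)=0$.
\end{lem}

\begin{proof}
The invariant means are the common zeros of the functions $d_{E,H}$. If one exists, then $\Delta(X,G)=0$. If $\Delta(X,G)=0$, then the closed sets $\{d_{E,H}\leq\epsilon\}$ with $\epsilon>0$ are non-empty and form a downward directed family. By compactness they have a common point.
\end{proof}

\section{Matchings in bipartite graphs}\label{sec:matchings}

In this section Hall's theorem is applied twice, to obtain matchings first from averages and then from coverings.

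Let $A$ and $B$ be finite subsets of a uniform space $X$, and let $\cU\in\cN(X)$. Form a bipartite graph on disjoint copies of $A$ and $B$ by joining $a\in A$ to $b\in B$ whenever $\{a,b\}$ is $\cU$-small. A \emph{$\cU$-matching} between $A$ and $B$ is a set of pairwise disjoint edges of this graph, and $\mu(A,B,\cU)$ is the largest size of such a set. We use the deficiency version of Hall's theorem in the following form.

\begin{thm}[\cite{Hal35}, \cite{Ore55}]\label{thm:hall}
There is a set $S\subseteq A$ with
\[
|A|-\mu(A,B,\cU)=|S|-|B\cap\St(S,\cU)|.
\]
\end{thm}

\begin{lem}\label{lem:cancel}
For every $\cU\in\cN(X)$ there is $H\in\cH(X)$ with the following property. For all $F\in\cF_{+}(X)$ and $g\in\Aut(X)$, a largest $\cU$-matching between $F\setminus gF$ and $gF\setminus F$ leaves at most $|F|\max_{f\in H}m_{F}(f-f\circ g)$ points unmatched on each side.
\end{lem}

\begin{proof}
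Take $(f_{U})_{U\in\cU}$ from Lemma~\ref{lem:isbell}, and let $H$ consist of the sums of all its subfamilies. The sets $A\defeq F\setminus gF$ and $B\defeq gF\setminus F$ have the same size. Choose $S\subseteq A$ by Theorem~\ref{thm:hall}. The function $f\defeq\sum_{U\cap S\neq\emptyset}f_{U}\in H$ equals $1$ on $S$ and vanishes outside $\St(S,\cU)$. Hence the number of unmatched points on each side is
\[
|S|-|B\cap\St(S,\cU)|\;\leq\;\sum_{A}f-\sum_{B}f\;=\;\sum_{F}f-\sum_{gF}f\;=\;|F|\,m_{F}(f-f\circ g).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:exchange}
Let $\cU,\cU_{0},\cV\in\cN(X)$, where $\cU_{0}$ is a star-refinement of $\cU$ and $\cU_{0}\preceq\cV$. There is $F\in\cF_{+}(X)$ with $|F|=N(\cV)$ such that
\[
\mu(F,gF,\cU)\geq 2N(\cV)-N(\cV\vee g\cV)
\]
for every $g\in\Aut(X)$ with $\cU_{0}\preceq g\cV$.
\end{lem}

\begin{proof}
Take a uniform refinement $\cV_{0}$ of $\cV$ with $N(\cV)$ members, and a uniform star-refinement $\cZ$ of $\cV_{0}$. For each $x\in X$ choose $V_{x}\in\cV_{0}$ containing $\St(x,\cZ)$. The chosen sets form a uniform covering, as $\cZ$ refines it, so by minimality they exhaust $\cV_{0}$. Thus $\cV_{0}=\{V_{x}\mid x\in F\}$ for some set $F$ of size $N(\cV)$. For $S\subseteq F$, put $V_{S}\defeq\bigcup_{x\in S}V_{x}$.

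\emph{If $\cW\in\cN(X)$ refines $\cV$, then at least $|S|$ members of $\cW$ meet $V_{S}$.} Indeed, in $\cV_{0}$ replace the sets $V_{x}$, $x\in S$, by the members of $\cW$ that meet $V_{S}$. The new family refines $\cV$ and is refined by $\cV_{0}\vee\cW$, so it still has at least $N(\cV)$ members.

Now let $g$ be as in the statement, and let $\cW$ be a uniform refinement of $\cV\vee g\cV$ of least size. Choose $S\subseteq F$ by Theorem~\ref{thm:hall} for $F$ and $gF$, and put $T\defeq\{y\in F\mid gy\notin\St(S,\cU)\}$. Then
\[
|S|+|T|=2|F|-\mu(F,gF,\cU).
\]
Both $\cW$ and $g^{-1}\cW$ refine $\cV$. So at least $|S|$ members of $\cW$ meet $V_{S}$, and at least $|T|$ meet $gV_{T}$. No member does both. For if $W\in\cW$ meets $V_{x}$ and $gV_{y}$, then these three sets are $\cU_{0}$-small, their union is therefore $\cU$-small, and $gy\in\St(x,\cU)$. Hence $|S|+|T|\leq|\cW|=N(\cV\vee g\cV)$.
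\end{proof}

\section{Mean topological matching number}\label{sec:mu}

Our first inequality expresses that well-matched sets have nearly equal averages.

\begin{definition}[\cite{ST17}, \cite{Sch15}]
The \emph{mean topological matching number} of a dynamical system $(X,G)$ is
\[
\mu(X,G)\defeq\inf_{E\in\cE(G)}\,\inf_{\cU\in\cN(X)}\,\sup_{F\in\cF_{+}(X)}\,\min_{g\in E}\frac{\mu(F,gF,\cU)}{|F|}.
\]
\end{definition}

\begin{prop}\label{prop:easy}
Every dynamical system satisfies $\Delta(X,G)\leq 1-\mu(X,G)$.
\end{prop}

\begin{proof}
Let $E\in\cE(G)$, $H\in\cH(X)$, $\epsilon>0$ and $c<\mu(X,G)$. Take a finite uniform covering of $[0,1]$ by intervals of length at most $\epsilon$, and let $\cU\in\cN(X)$ be the join of its preimages under the functions in $H$. Choose $F\in\cF_{+}(X)$ with $\mu(F,gF,\cU)\geq c|F|$ for all $g\in E$. Given $g\in E$, extend a largest $\cU$-matching to a bijection $\sigma\colon F\to gF$. For $f\in H$, the difference $|f(x)-f(\sigma x)|$ is at most $\epsilon$ if $x$ is matched, and at most $1$ otherwise. Averaging over $x\in F$ gives $d_{E,H}(m_{F})\leq\epsilon+1-c$.
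\end{proof}

\section{Asymptotic uniform complexity}\label{sec:omega}

We can now prove the two remaining inequalities and read off their consequences for amenability.

\begin{definition}[\cite{Sch15}]
The \emph{asymptotic uniform complexity} of a dynamical system $(X,G)$ is
\[
\omega(X,G)\defeq\sup_{E\in\cE(G)}\,\sup_{\cU\in\cN(X)}\,\inf_{\cU\preceq\cV\in\cN(X)}\,\max_{g\in E}\frac{N(\cV\vee g\cV)}{N(\cV)}.
\]
\end{definition}

\begin{thm}\label{thm:first}
Every dynamical system satisfies $\omega(X,G)\geq 2-\mu(X,G)$.
\end{thm}

\begin{proof}
Let $E\in\cE(G)$, $\cU\in\cN(X)$ and $c>\omega(X,G)$. Take a star-refinement $\cU_{0}\in\cN(X)$ of $\cU$. Some $\cV\in\cN(X)$ refines $\bigvee_{g\in E}g^{-1}\cU_{0}$ and satisfies $N(\cV\vee g\cV)\leq cN(\cV)$ for all $g\in E$. Lemma~\ref{lem:exchange} gives $F\in\cF_{+}(X)$ with $\mu(F,gF,\cU)\geq(2-c)|F|$ for all $g\in E$. Hence $\mu(X,G)\geq 2-c$.
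\end{proof}

\begin{thm}\label{thm:second}
Every dynamical system $(X,G)$ with $X$ perfect and Hausdorff satisfies
\[
\omega(X,G)=2-\mu(X,G)=1+\Delta(X,G).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:easy} and Theorem~\ref{thm:first}, it suffices to show that $\omega(X,G)\leq 1+\Delta(X,G)$. Let $E\in\cE(G)$, $\cU\in\cN(X)$, $\epsilon>0$ and $c>\Delta(X,G)$. After refining $\cU$, we may assume that its members are open. Let $H$ be given by Lemma~\ref{lem:cancel} for $\cU'\defeq\bigvee_{g\in E}g\cU$. The set $\{d_{E,H}<c\}$ is open and non-empty. By Lemma~\ref{lem:density}, it contains some $m_{F}$ with $\epsilon|F|\geq|\cU|^{2}$. By Lemma~\ref{lem:excision}(1), $\cV\defeq\cU_{F}$ is a finite uniform refinement of $\cU$ with $N(\cV)\geq|F|$.

Let $g\in E$. A largest $\cU'$-matching between $F\setminus gF$ and $gF\setminus F$ leaves at most $c|F|$ points unmatched on each side. Split $F\cup gF$ into the matched pairs and the remaining singletons. Every piece is $\cU'$-small and has at most one point in each of $F$ and $gF$. Exactly $|F|$ pieces meet $F$, and the others are the unmatched points of $gF\setminus F$. So Lemma~\ref{lem:excision}(2), with $D=\{\id,g\}$, yields
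\[
N(\cV\vee g\cV)\leq|F|+c|F|+|\cU|^{2}\leq(1+c+\epsilon)N(\cV).
\]
Hence $\omega(X,G)\leq 1+c+\epsilon$.
\end{proof}

\begin{cor}\label{cor:amenable}
Each of the conditions $\omega(X,G)=1$ and $\mu(X,G)=1$ implies that the dynamical system $(X,G)$ is amenable. For perfect Hausdorff $X$, both are equivalent to amenability.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:easy} and Theorem~\ref{thm:first}, we have $0\leq\Delta(X,G)\leq 1-\mu(X,G)\leq\omega(X,G)-1$. For perfect Hausdorff $X$, the last three terms agree by Theorem~\ref{thm:second}. Now apply Lemma~\ref{lem:zero}.
\end{proof}

\section{Topologically free dynamical systems}\label{sec:free}

Finally, we treat joins of more than two translates by the same method.

\begin{definition}
A dynamical system $(X,G)$ is \emph{topologically free} if, for every finite $E\subseteq G\setminus\{\id\}$, the points fixed by no element of $E$ are dense in $X$.
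\end{definition}

\begin{thm}\label{thm:third}
A topologically free dynamical system $(X,G)$ with $X$ perfect and Hausdorff is amenable if and only if
\[
\sup_{E\in\cE(G)}\,\sup_{\cU\in\cN(X)}\,\inf_{\cU\preceq\cV\in\cN(X)}\frac{N\bigl(\bigvee_{g\in E}g\cV\bigr)}{N(\cV)}=1 .
\]
\end{thm}

\begin{proof}
The left-hand side is at least $\omega(X,G)\geq 1$, so the condition implies amenability by Corollary~\ref{cor:amenable}.

Conversely, suppose that $(X,G)$ is amenable. Let $E\in\cE(G)$, $\epsilon>0$ and $\cU\in\cN(X)$, where we may again assume that the members of $\cU$ are open. Take a star-refinement $\cU'\in\cN(X)$ of $\bigvee_{g\in E}g\cU$, and let $H$ be given by Lemma~\ref{lem:cancel} for $\cU'$. Lemma~\ref{lem:density} provides $F=\{x_{1},\dots,x_{n}\}$ with $d_{E,H}(m_{F})<\epsilon$ and $\epsilon|F|\geq|\cU|^{|E|}$. In the proof of that lemma, we may choose the points one after another, taking $x_{i}$ in the non-empty open set $O_{i}\setminus\bigcup_{j<i}E^{-1}Ex_{j}$. By topological freeness, we may also require that no element of $E^{-1}E\setminus\{\id\}$ fixes $x_{i}$. The sets $gF$, $g\in E$, are then pairwise disjoint.

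For each $g\in E\setminus\{\id\}$, Lemma~\ref{lem:cancel} now gives a $\cU'$-matching between $F$ and $gF$ that misses at most $\epsilon|F|$ points of $gF$. Group each $x\in F$ with all its partners, and leave the other points of $EF$ as singletons. This gives at most $(1+|E|\epsilon)|F|$ pieces. Each has at most one point in every $gF$. Each also lies in the $\cU'$-star of a point, and so is $g\cU$-small for all $g\in E$. By Lemma~\ref{lem:excision}, the refinement $\cV\defeq\cU_{F}$ of $\cU$ satisfies
\[
N\Bigl(\bigvee\nolimits_{g\in E}g\cV\Bigr)\leq(1+|E|\epsilon)|F|+|\cU|^{|E|}\leq\bigl(1+(|E|+1)\epsilon\bigr)N(\cV).\qedhere
\]
\end{proof}

A non-discrete Hausdorff topological group is perfect, and its left translations act freely by automorphisms of its right uniformity. Theorem~\ref{thm:second}, Corollary~\ref{cor:amenable} and Theorem~\ref{thm:third} therefore include the results for topological groups in \cite[Corollaries~6.10 and~7.4]{Sch15}.

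\end{document}
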